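\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}
\newcommand{\B}{{\mathbf B}}

\begin{document}
\title{A local bound for the poles of an approximable algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Approximable graded algebras were introduced by Huayi Chen in \cite{chen}.
Maclean showed that such an algebra need not lie in the section ring of a big
line bundle \cite{M1}, but always lies in the section ring of an infinite
divisor $\sum_i a_iZ_i$ with $a_i\to 0$ \cite{M2}. We give a short proof of the
latter theorem, without Newton--Okounkov bodies or intersection numbers. It
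rests on the fact that a non-zero polynomial of degree $s$ in local coordinates
vanishes to order at most $s$.
\end{abstract}
\maketitle

\section{Introduction}
Fujita's approximation theorem \cite{fuj} says that the section ring of a big
line bundle is almost filled by finitely generated subrings. Lazarsfeld and
Musta\c{t}\u{a} \cite[Theorem 3.3]{LM} proved it by means of Newton--Okounkov
bodies, in a version which involves only the multiplication of sections. In his
work on arithmetic Fujita approximation \cite{chen}, Chen made this version
into a definition. We write $S^n(B_p)\subset B_{np}$ for the span of the
products of $n$ elements of $B_p$.

\begin{defn}\label{approx}
A graded integral domain $\B=\bigoplus_{m\geq0}B_m$ over a field $k=B_0$ is
called approximable when
\begin{enumerate}
\item $\dim_k B_m<\infty$ for every $m$,
\item $B_m\neq0$ for all large $m$,
\item for each $\epsilon>0$, every sufficiently large $p$ satisfies
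\[\liminf_{n\to\infty}\frac{\dim S^n(B_p)}{\dim B_{np}}>1-\epsilon.\]
\end{enumerate}
\end{defn}

Chen asked whether every such algebra is a graded linear series of a big line
bundle. Maclean gave a counter-example in \cite{M1}, and then showed that the
answer becomes positive if one allows \emph{infinite divisors}, that is, formal
real combinations of at most countably many prime divisors. Our subject is this
result, \cite[Theorems 1.2 and 5.1]{M2}.

\begin{thm}[Maclean]\label{main}
Let $\B$ be an approximable algebra over an algebraically closed field of
characteristic zero. There are a smooth projective variety $X(\B)$, of the same
dimension as $\B$, and an infinite divisor $D(\B)=\sum_i a_iZ_i$ on it with
$a_i\to0$, such that viewing homogeneous elements as rational functions gives
an inclusion of graded algebras
\[\B\hookrightarrow\bigoplus_{m\geq0}H^0\big(X(\B),\lfloor mD(\B)\rfloor\big).\]
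\end{thm}

There is an evident candidate for $D(\B)$, whose coefficient along $Z$ is the
supremum of the orders of pole along $Z$ per unit of degree. One has to show
that these coefficients are finite and that they tend to zero. In \cite{M2}
this takes two separate counts of valuation vectors: one proves that
Newton--Okounkov bodies of $\B$ are bounded, and the other uses a very general
infinitesimal flag.

The closest later work is \cite{M3}, where Maclean proves over $\mathbb C$ that
the numerical class of $D(\B)$ converges. That paper takes Theorem \ref{main}
as known, but its argument can be rearranged into a second proof. Using Chen's
asymptotic formula for $\dim B_m$, one writes an element of $B_m$ as a quotient
of two polynomials in a fixed $B_p$, whose degree is a \emph{large} multiple of
$m$. One then bounds its polar divisor by intersecting with an ample class,
applies this to a general member of $B_m$, and passes to the limit.

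We instead clear denominators with a polynomial in local coordinates, whose
degree is a \emph{small} multiple of $m$. Such a polynomial can cancel only a
small pole. Hence, coefficient by coefficient, $D(\B)$ exceeds a finite divisor
by as little as we please (Proposition \ref{bound}), which settles both points
at once. Since we treat one prime divisor at a time, we need no intersection
numbers, general members or limits of divisors. Nor do we need the volume of
$\B$ to exist.

Two of the ideas used are Maclean's. Forcing two large subspaces of a graded
piece to meet is the method of \cite[Proposition 1]{M2} and
\cite[Lemma 3.3]{M3}; our Proposition \ref{field} is the first of these, with
essentially her proof. Products of a function having a pole with monomials in
local coordinates appear, through their valuation vectors, in
\cite[Proposition 5]{M2}. No result of these papers or of \cite{chen} is
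assumed below. The partial converse in \cite{M2} and the convergence theorem of
\cite{M3} are separate statements, which we do not reprove.

\section{Notation and two standard facts.}
From now on $\B$ is an approximable algebra over an algebraically closed field
$k$, and $\langle B_p\rangle=\bigoplus_nS^n(B_p)$. The dimension $d(\B)$ is the
dimension of $\Proj\langle B_p\rangle$ for large $p$; Proposition \ref{field}
shows that it is independent of $p$. For a prime divisor $Z$ on a normal
variety, $\ord_Z$ is the order of vanishing along $Z$, and $\mult_ZE$ is the
coefficient of $Z$ in a divisor $E$.

We shall use the following textbook facts.
\begin{itemize}
\item[(A)] If $B_p\neq0$, then for large $n$ the function
$n\mapsto\dim S^n(B_p)$ is a polynomial of degree
$\dim\Proj\langle B_p\rangle$ (Hilbert--Serre, \cite[Theorem I.7.5]{Har}).
\item[(B)] A regular local ring is factorial, and its associated graded ring is
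the polynomial ring, over the residue field, on any regular system of
parameters \cite[Theorems 20.3 and 14.4]{Mat}.
\end{itemize}

\section{The variety $X(\B)$ and the polar divisors $D_m$.}
\subsection{The variety.}
Let $K$ be the field of fractions $f/g$, where $f$ and $g\neq0$ are homogeneous
elements of $\B$ of the same degree.

\begin{prop}\label{field}
For every sufficiently large $\ell$, the field $K$ is the function field of
$\Proj\langle B_\ell\rangle$. If $d$ is the dimension of this variety, there is
a constant $C>0$ such that
\begin{equation}\label{growth}
\dim B_n\leq Cn^d\quad\text{for all large multiples $n$ of $\ell$.}
\end{equation}
\end{prop}

\noindent{\bf Proof of Proposition \ref{field}.}
Put $h(n)=\dim S^n(B_\ell)$. If $\ell$ is large, then $B_\ell\neq0$ and
$\dim B_{n\ell}<\frac32h(n)$ for all large $n$. Together with (A), this gives
\eqref{growth}.

Take a non-zero $f/g\in K$. Multiplying $f$ and $g$ by $g^{\ell-1}$, we may
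assume that both lie in some $B_{m\ell}$. By (A) we have $h(n+m)/h(n)\to1$, so
for large $n$
\[\dim B_{(n+m)\ell}<\tfrac32h(n+m)<2h(n).\]
The subspaces $fS^n(B_\ell)$ and $gS^n(B_\ell)$ of $B_{(n+m)\ell}$ have
dimension $h(n)$, so they share a non-zero element $fu=gw$, with
$u,w\in S^n(B_\ell)$. Thus $f/g=w/u$ is a rational function on
$\Proj\langle B_\ell\rangle$. \qed

\medskip
We fix $\ell$ and $C$, and note that $d=\operatorname{trdeg}_kK=d(\B)$.

\begin{defn}
We let $X=X(\B)$ be any normal projective variety with function field $K$. In
characteristic zero we take it to be smooth, by resolution of singularities
\cite{Hir}.
\end{defn}

\subsection{The polar divisors.}
Fix a quotient $t=u/w$ of non-zero homogeneous elements with
$\deg u=\deg w+1$; these exist by condition (2) of Definition \ref{approx}. The
maps $B_m\to K$ given by $f\mapsto f/t^m$ are linear, injective and compatible
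with products. We use them to regard each $B_m$ as a space of rational
functions on $X$.

\begin{defn}
We let $D_m$ be the least effective divisor on $X$ such that
$\dv(f)\geq-D_m$ for every non-zero $f\in B_m$.
\end{defn}

It is enough to impose this condition on a basis of $B_m$, so $D_m$ is an
ordinary finite divisor. Taking products and sums, we find that
\begin{equation}\label{poles}
\dv(f)\geq-jD_p\quad\text{for every non-zero }f\in S^j(B_p).
\end{equation}

\section{Polynomials in local coordinates.}
Embed $X$ in $\mathbb P^N$ so that none of the coordinates $T_0,\dots,T_N$
vanishes identically on it. Putting the functions $T_i/T_0\in K$ over a common
denominator, we obtain an integer $q\geq1$ and non-zero elements
$b_0,\dots,b_N\in B_q$ with $T_i/T_j=b_i/b_j$ for all $i,j$. Fix an effective
divisor $H$ on $X$ with $\dv(b_i)\leq H$ for all $i$.

\begin{lemma}\label{local}
For each prime divisor $Z\subset X$ and each integer $s\geq1$, there is a
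subspace $P\subset B_{qs}$ of dimension at least $s^d/d!$ whose non-zero
elements $g$ satisfy
\[\ord_Z(g)\leq s(1+\mult_ZH).\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{local}.}
Since $X$ is normal, it is smooth at some closed point $z\in Z$. After
renumbering, $T_0(z)\neq0$ and the functions $x_i=b_i/b_0$, for
$1\leq i\leq d$, are local coordinates at $z$. In other words, the $x_i-x_i(z)$
generate the maximal ideal $\mathfrak m$ of $\mathcal O_{X,z}$.

Let $G$ be a non-zero polynomial of degree at most $s$ in $d$ variables. Its
expansion about $x(z)$ has a non-zero term of degree at most $s$, so
$G(x)\notin\mathfrak m^{s+1}$ by (B). Hence $G(x)$ is non-zero and is not
divisible by the $(s+1)$-st power of a local equation of $Z$, that is,
$\ord_ZG(x)\leq s$. Moreover $b_0^sG(x)$ is a form of degree $s$ in
$b_0,\dots,b_d$, so it lies in $B_{qs}$. The space
\[P=\{b_0^s\,G(x)\mid\deg G\leq s\}\]
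therefore has dimension $\binom{s+d}{d}\geq s^d/d!$ and satisfies the required
bound. \qed

\section{The infinite divisor $D(\B)$.}
\begin{defn}
For each prime divisor $Z\subset X$ we put
\[a_Z=\sup\Big(\{0\}\cup\Big\{-\frac{\ord_Z(f)}{m}\ \Big|\ m\geq1,\
0\neq f\in B_m\Big\}\Big),\]
and we set $D(\B)=\sum_Za_ZZ$.
\end{defn}

A priori $a_Z$ could be infinite. The following estimate controls all the
coefficients.

\begin{prop}\label{bound}
Let $r\geq1$ be an integer. For every sufficiently large $p$, the finite
divisor
\[E=\frac Hr+\Big(1+\frac qr\Big)\frac{D_p}{p}\]
satisfies $a_Z\leq\frac1r+\mult_ZE$ for all prime divisors $Z\subset X$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{bound}.}
Choose $\epsilon>0$ with $\epsilon\,C(r+q)^d<1/d!$, and let $p$ be large enough
for condition (3) of Definition \ref{approx} to hold with this $\epsilon$.

Take a prime divisor $Z$ and a non-zero $f\in B_m$, with $m\geq1$. Let $s$ be a
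large multiple of $mp\ell$, let $P$ be given by Lemma \ref{local}, and put
$n=(r+q)s$. The subspace $f^{rs/m}P$ of $B_n$ has dimension at least $s^d/d!$.
By condition (3) and \eqref{growth}, the subspace $S^{n/p}(B_p)$ of $B_n$ has
codimension at most
\[\epsilon\dim B_n\leq\epsilon\,C(r+q)^ds^d<s^d/d!.\]
So there is a non-zero $g\in P$ with $f^{rs/m}g\in S^{n/p}(B_p)$. From
\eqref{poles} and Lemma \ref{local} we get
\begin{align*}
-\frac{rs}{m}\ord_Z(f)&\leq\ord_Z(g)+\frac np\mult_ZD_p\\
&\leq s(1+\mult_ZH)+\frac{(r+q)s}{p}\mult_ZD_p.
\end{align*}
Dividing by $rs$ gives $-\ord_Z(f)/m\leq\frac1r+\mult_ZE$. The right-hand side
is positive and independent of $f$ and $m$, so it bounds $a_Z$. \qed

\medskip
We can now conclude.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
The variety $X=X(\B)$ is smooth and projective, and has dimension $d(\B)$ by
Proposition \ref{field}. Proposition \ref{bound} shows that every $a_Z$ is
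finite. It also shows that, for each $r$, only the finitely many components of
$E$ can have $a_Z>1/r$. Hence $D(\B)$ has at most countably many components,
its coefficients tend to zero, and each $\lfloor mD(\B)\rfloor$ is a finite
divisor.

For a non-zero $f\in B_m$, the integer $-\ord_Z(f)$ is at most $ma_Z$, and so
at most $\lfloor ma_Z\rfloor$. Thus
$B_m\subset H^0(X,\lfloor mD(\B)\rfloor)$ for all $m$. On both sides the
product is that of $K$, so this is an inclusion of graded algebras. \qed

\begin{rem}
Since $\mult_ZD_p/p\leq a_Z$, Proposition \ref{bound} gives, for each $r$ and
all large $p$,
\[0\leq a_Z-\frac{\mult_ZD_p}{p}\leq\frac{1+\mult_ZH+qa_Z}{r}.\]
The last numerator is bounded independently of $Z$, so the coefficients of
$D_p/p$ converge uniformly to those of $D(\B)$. In particular $D(\B)$ is the
divisor $\limsup_pD_p/p$ of \cite{M2}.
\end{rem}

\begin{rem}
Characteristic zero was used only to choose $X(\B)$ smooth. Over any
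algebraically closed field, the proof gives the inclusion, with $a_i\to0$, on
every normal projective model of $K$.
\end{rem}

\begin{thebibliography}{9}
\bibitem{chen} H. Chen, \emph{Arithmetic Fujita approximation}, Ann. Sci.
\'Ec. Norm. Sup\'er. (4) {\bf 43} (2010), 555--578.
\bibitem{fuj} T. Fujita, \emph{Approximating Zariski decomposition of big line
bundles}, Kodai Math. J. {\bf 17} (1994), 1--3.
\bibitem{Har} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in
Mathematics 52, Springer, 1977.
\bibitem{Hir} H. Hironaka, \emph{Resolution of singularities of an algebraic
variety over a field of characteristic zero I, II}, Ann. of Math. (2) {\bf 79}
(1964), 109--326.
\bibitem{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies
associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 42}
(2009), 783--835.
\bibitem{M1} C. Maclean, \emph{Approximable algebras and a question of Chen},
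arXiv:1703.01801.
\bibitem{M2} C. Maclean, \emph{Characterising approximable algebras} (also
listed as \emph{Classifying approximable algebras}), arXiv:1709.06945.
\bibitem{M3} C. Maclean, \emph{Cohomology classes of complex approximable
algebras}, \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of
C. Voisin (2024), Article 14; arXiv:2103.07120.
\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge
University Press, 1986.
\end{thebibliography}
\end{document}
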